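\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Jvary}{\mathfrak{J}^{\mathrm{vary}}}
\renewcommand{\u}{\mathfrak{u}}
\renewcommand{\v}{\mathfrak{v}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

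\title[The Klein-Gordon Field from a Minimizer]{The Klein-Gordon Quantum Field Arising from a Minimizer of a Causal Variational Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that the massive Klein-Gordon quantum field arises, without taking a continuum limit, from a global minimizer of a causal variational principle with a smooth Lagrangian of arbitrarily short range. This holds in Minkowski space for every positive mass, and in every spatially flat Robertson-Walker spacetime for all but countably many masses. The distinguished quasi-free states are proved to be Hadamard states; in Minkowski space they coincide with the vacuum. As the main step, a complete set of commuting local observables of the free field is constructed which obeys the time slice axiom.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
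\emph{Causal variational principles} form the mathematical core of the theory of causal fermion systems (see the textbook~\cite{intro}). Spacetime is the support of a minimizing measure, and physical fields are linear perturbations of this measure. Building on~\cite{linhyp, fockbosonic}, Dappiaggi, Finster and Oppio~\cite{DFO} associated to these \emph{linearized fields} an algebra with canonical commutation relations and a family of distinguished quasi-free states. Their results rest on hyperbolicity, shielding and completeness conditions, which are assumed rather than verified. Finster and Kraus~\cite{localize} later obtained Green's operators without shielding, but still under hyperbolicity conditions. Two basic questions remained. Is there any minimizer for which the construction yields a relativistic quantum field theory? If so, do the distinguished states have the Hadamard form, as is expected in a regularized sense at the end of~\cite{DFO}?

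Here we construct minimizers for which both answers are affirmative (Theorem~\ref{thmmain}). Given~$\eps>0$, we find a smooth Lagrangian of range~$\eps$ and a strict global minimizer whose linearized fields are the solutions of the Klein-Gordon equation. The commutator is exactly the Klein-Gordon commutator. The local von Neumann algebras are those of the free field, up to enlarging regions by~$\eps$. The distinguished states are Olbermann's states of low energy~\cite{olbermann} and thus Hadamard states. In Minkowski space one gets the Poincar\'e invariant vacuum.

In order to explain the difficulty, we recall that the linearized field operator of a minimizer is \emph{non-negative}~\cite{positive}, whereas the Klein-Gordon operator is indefinite. A smooth non-negative symbol cannot have a simple zero on the mass shell. Passing to the square~$(\Box+m^2)^2$ restores positivity, but it doubles the solution space and leads to the commutator of a dipole ghost. Earlier work does not resolve this conflict. Finster and Kleiner~\cite[Section~5]{jet} obtain the discrete wave equation from a lattice system, which is a minimizer only in a local sense. The derivations of field equations and of Fock space dynamics from the causal action in~\cite{nonlocal, holographic, curved} start from Dirac sea configurations and do not establish minimality.

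We overcome the difficulty by proving a property of the free field which seems of independent interest (Theorem~\ref{thmpolar}). A dense space of solutions splits into two subspaces~$V$ and~$W$ on which the symplectic form vanishes, and at every rational time, each element of either subspace can be cut into arbitrarily small pieces \emph{within the same subspace}. The field operators corresponding to~$V$ then commute even at timelike separation, evolve causally among themselves, and generate a maximal abelian algebra. Taking~$V$ as positions and~$W$ as momenta, the dynamics can be written locally as that of a free particle, whose action is positive.

Observables which commute at all times were studied by 't~Hooft under the name \emph{beables}. His construction is local for massless fields in two dimensions~\cite{hooft1}, while for massive fields it proceeds in momentum space~\cite{hooft2}. Tsang and Caves~\cite{tsang} obtain such observables, in the spirit of Koopman mechanics, by adding a partner of negative mass. We add no partner. Instead, we use that the commutator has infinite rank between any two timelike separated regions. The other tools are classical: the nerve theorem, Baire's theorem and the Eilenberg swindle of controlled algebra (cf.~\cite{pedersen}).

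The scope of the result should be kept in mind. The Lagrangian is built from the given metric and mass. It is not translation invariant, and it is not the Lagrangian of the causal action principle. Moreover, we do not verify the hyperbolicity and shielding conditions of~\cite{DFO}. Their purpose is to provide Green's operators, which we construct directly.

Section~\ref{secprelim} fixes the setting and states the main result. The subspaces~$V$ and~$W$ are constructed in Section~\ref{secpolar}, and the minimizer in Section~\ref{secclassical}. In Section~\ref{secalgebra} the algebra and the states are identified.

\section{Preliminaries} \label{secprelim}
We collect the definitions needed from~\cite{DFO}, specialized to smooth Lagrangians.

\subsection{Causal Variational Principles and Linearized Fields}
Let~$\F$ be a manifold and~$\L : \F \times \F \to \R^+_0$ a smooth symmetric function. Let~$\rho$ be a locally finite Borel measure for which
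\[ \ell(x) := \int_\F \L(x,y)\, d\rho(y) - \mathfrak{s} \]
is bounded, where~$\mathfrak{s}>0$ is a parameter. One compares~$\rho$ with all positive measures~$\tilde\rho$ for which~$\mu := \tilde\rho-\rho$ has finite total variation and total mass zero. The difference of the actions is
\begin{equation} \label{Sdiff}
\mathcal{S}(\tilde\rho) - \mathcal{S}(\rho) = 2 \int \ell\, d\mu + \iint \L(x,y)\, d\mu(x)\, d\mu(y) \:.
\end{equation}
We call~$\rho$ a \emph{strict minimizer} if this is positive whenever~$\tilde\rho \neq \rho$. The parameter~$\mathfrak{s}$ is chosen such that~$\ell$ vanishes on \emph{spacetime}~$M := \supp \rho$.

A \emph{jet}~$\v=(b,v)$ consists of a function and a vector field along~$M$. It acts by~$\nabla_\v = b + D_v$. Derivatives are taken in a fixed chart, do not act on other jets, and carry an index indicating the argument of~$\L$. Using the Euclidean scalar product of the chart, the \emph{linearized field operator}~$\Delta$ is defined by
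\begin{equation} \label{Delta}
\la \u, \Delta \v \ra(x) = \nabla_\u \nabla_\v \ell(x) + \int_M \nabla_{1,\u} \nabla_{2,\v} \L(x,y)\, d\rho(y) \:.
\end{equation}

In this paper~$M=\R^4$. We use the foliation by surface layers~$\eta_t(x) = \eta(t-x^0)$, where~$\eta$ increases from zero to one and~$\eta' \in C^\infty_0(\R)$ is log-concave (for example, a standard mollifier). The \emph{surface layer inner product} and the \emph{symplectic form} are
\begin{align}
(\u,\v)^t &= \iint \eta_t(x) \big(1-\eta_t(y)\big) \big( \nabla_{1,\u} \nabla_{1,\v} - \nabla_{2,\u} \nabla_{2,\v} \big) \L\; d\rho(x)\, d\rho(y) \:, \label{sprod} \\
\sigma^t(\u,\v) &= \iint \eta_t(x) \big(1-\eta_t(y)\big) \big( \nabla_{1,\u} \nabla_{2,\v} - \nabla_{1,\v} \nabla_{2,\u} \big) \L\; d\rho(x)\, d\rho(y) \:. \label{symp}
\end{align}

\subsection{The Algebra of Fields and its Distinguished States} \label{secDFO}
Let~$\Jvary$ be a space of smooth jets which contains no non-zero solution of~$\Delta \v=0$ vanishing in the distant past or in the distant future. Let~$\J_0^*$ be the space of compactly supported jets~$\w$ for which~$\Delta \v = -\w$ has spatially compact solutions~$S^\wedge \w, S^\vee \w \in \Jvary$ vanishing in the distant past and future, respectively. These are the \emph{retarded} and \emph{advanced Green's operators}. Setting
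\[ G := S^\wedge - S^\vee \:, \qquad G(\w,\w') := \la \w, G \w' \ra_{L^2(M)} \:, \]
the symplectic space~$\mathcal{E}(M)$ is the quotient of~$\J_0^*$ by the null space of this bilinear form. The \emph{algebra of fields}~$\mathcal{A}(M)$ is generated by~$\mathcal{E}(M)$, with commutators~$iG(\w,\w')$.

Suppose that~$(.,.)^t$ is a scalar product on the spatially compact solutions in~$\Jvary$, and that~$\sigma^t = (.,\mathscr{T} .)^t$ for a bounded injective operator~$\mathscr{T}$ on the completion. The polar decomposition~$\mathscr{T} = -J\, |\mathscr{T}|$ defines a complex structure~$J$. The \emph{distinguished state}~$\omega^t$ is the quasi-free state with two-point function
\begin{equation} \label{state}
\omega^t_2(\w,\w') = \tfrac{1}{2}\, \sigma^t(G\w, J G\w') + \tfrac{i}{2}\, \sigma^t(G\w, G\w') \:.
\end{equation}

\subsection{Statement of the Main Result}
After reparametrizing conformal time, every spatially flat Robertson-Walker spacetime is~$M=\R^4$ with the metric
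\[ g = N(t)^2\, dt^2 - a(t)^2\, d\vec{x}^{\,2} \:, \qquad 0 < N \leq a \:. \]
Distances always refer to the Euclidean metric of~$\R^4$, and~$O^\eps$ is the $\eps$-neighborhood of~$O$. For~$m>0$, let~$Z$ be the space of smooth real solutions of~$(\Box_g+m^2)\phi=0$ with compactly supported Cauchy data. It carries the test function topology of the data and the symplectic form
\[ \sigma(\phi,\phi') = \int_{\R^3} \frac{a^3}{N}\, \big( \phi\, \partial_t \phi' - \phi'\, \partial_t \phi \big)\, d^3x \:. \]
We write~$E^\sigma$ for the symplectic complement of a subspace~$E$. Two-point functions of Klein-Gordon states are always assumed to be distributions. In the representation of such a state, $\mathcal{R}_{\mathrm{KG}}(O)$ denotes the von Neumann algebra of the fields smeared in~$O$.

On a manifold~$\F = M \times \mathscr{B}$ with~$\mathscr{B} \subset \R^6$ an open ball around the origin, we identify~$M$ with~$M \times \{0\}$. A jet is \emph{transversal} if its scalar component vanishes and its vector field is tangential to~$\mathscr{B}$. Thus transversal jets are functions from~$M$ to~$\R^6$.

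\begin{Thm} \label{thmmain}
There is a countable set of masses, depending only on~$g$ and empty for Minkowski space, such that the following holds for every other~$m>0$ and every~$\eps>0$. There is a smooth Lagrangian on a manifold~$\F = M \times \mathscr{B}$, vanishing if the base points have distance at least~$\eps$, with these properties:
\begin{enumerate}[label={\rm(\roman*)}, leftmargin=2.5em]
\item The measure~$\rho = d^4x \otimes \delta_0$ is a strict minimizer.
\item There is an operator~$\Lambda$ with a smooth kernel of range~$\eps$ which maps the space of all transversal solutions~$\v \in L^2_{\mathrm{loc}}$ of~$\Delta \v=0$ injectively to smooth solutions of the Klein-Gordon equation.
\item There is a space~$\Jvary$ of transversal jets as in Section~\ref{secDFO}, dense in~$L^2_{\mathrm{loc}}(M,\R^6)$, for which~$\J_0^*$ is dense in~$L^2(M,\R^6)$. The support of~$S^\wedge \w$ lies within distance~$\eps$ of the causal future of~$(\supp \w)^\eps$, and similarly for~$S^\vee \w$.
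\item The operator~$\Lambda G$ induces a symplectic isomorphism of~$\mathcal{E}(M)$ onto a dense subspace of~$Z$. Fields commute if the $\eps$-neighborhoods of their supports are spacelike separated, and the fields in any time strip of width~$\eps$ generate~$\mathcal{A}(M)$. In the representation of any quasi-free Klein-Gordon state, the von Neumann algebra~$\mathcal{R}(O)$ of the fields with~$\supp \w \subset O$ satisfies, for all open~$O \subset M$,
\[ \mathcal{R}(O) \subset \mathcal{R}_{\mathrm{KG}}(O^\eps) \qquad \text{and} \qquad \mathcal{R}_{\mathrm{KG}}(O) \subset \mathcal{R}(O^\eps) \:. \]
\item For every~$t$, the distinguished state~$\omega^t$ exists and is the restriction of a pure Hadamard state. In Minkowski space, this state is the vacuum.
\end{enumerate}
\end{Thm}

\section{Local Polarizations of the Klein-Gordon Field} \label{secpolar}
This section is concerned only with the symplectic space~$(Z,\sigma)$. Orthogonality refers to~$\sigma$ unless stated otherwise.

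\subsection{Windows and the Rank of the Commutator}
Let~$r(t,t') := |\int_t^{t'} N/a|$ be the coordinate distance traveled by light. Let~$\mathcal{U}$ be the smallest family of subsets of~$\R^3$ which contains the open cubes with rational vertices and is closed under finite intersections and under~$U \mapsto U + \overline{B}_{r(t,t')}$ for~$t,t' \in \Q$. This family is countable. Its members are bounded, open, convex and semialgebraic.

\begin{Def}
A {\bf window} is a pair~$A=(t,U) \in \Q \times \mathcal{U}$. Two windows~$(t,U)$ and~$(t',U')$ are {\bf related} if~$|x-x'| \leq r(t,t')$ for some~$x \in U$ and~$x' \in U'$.
\end{Def}

For a bounded open set~$U$, let~$Z(t,U)$ be the Fr\'echet space of solutions whose Cauchy data at time~$t$ vanish outside~$U$ together with all derivatives. Finite propagation speed gives
\begin{equation} \label{speed}
Z(t,U) \subset Z\big(t', U + \overline{B}_{r(t,t')} \big) \qquad \text{for~$U \in \mathcal{U}$} \:.
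\end{equation}
In particular, $Z(A)$ and~$Z(A')$ are orthogonal for unrelated windows. Moreover, for bounded open semialgebraic sets,
\begin{equation} \label{loj}
Z(t,U \cap U') = Z(t,U) \cap Z(t,U') \:, \qquad Z(t,U \cup U') = Z(t,U) + Z(t,U') \:.
\end{equation}
The second identity is a theorem of Lojasiewicz: closed semialgebraic sets~$X,Y$ are regularly situated, so that a smooth function flat on~$X \cap Y$ is the sum of one flat on~$X$ and one flat on~$Y$ (see~\cite[Chapters~I and~IV]{malgrange} and~\cite[Section~6]{bierstone}).

\begin{Lemma} {\bf (infinite rank)} \label{lemmarank}
For all but countably many~$m>0$, the form~$\sigma$ has infinite rank on~$Z(A) \times Z(A')$ for all related windows~$A, A'$.
\end{Lemma}
\begin{proof}
For~$t=t'$ this is clear, because~$U \cap U'$ is open and non-empty. Let~$t<t'$ and~$n \in \N$. As there are countably many windows, it suffices to find Cauchy data~$f_1, \ldots, f_n$ in~$A$ and~$f'_1, \ldots, f'_n$ in~$A'$ such that the determinant of their symplectic products is a non-zero entire function of~$m$.

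We consider the wave equation on~$M \times \R$ with the metric~$g - dy^2$. Evolving the data~$f \otimes \delta(y)$ from~$t$ to~$t'$ and taking the symplectic product with~$f'$ in the variable~$\vec{x}$, we obtain a compactly supported distribution~$k_{f,f'}(y)$. Its Fourier transform at~$m$ is the symplectic product of~$f$ and~$f'$ for the mass~$m$.

The displacements of causal curves in~$M \times \R$ between the two times form the convex body
\[ \Big\{ \int_t^{t'} (\vec{v}, v_y)\, ds \;\Big|\; a^2 |\vec{v}|^2 + v_y^2 \leq N^2 \Big\} \:. \]
Maximizing under the integral, one sees that every non-zero linear functional has a unique maximizer on this body, given by the null geodesic with that conserved momentum. Hence the body is strictly convex. It has the form~$\{|y| \leq \tau(\vec{x})\}$, where~$\tau$ is continuous and strictly concave on the ball~$|\vec{x}|<r(t,t')$.

Let~$|x'-x|<r(t,t')$ and~$\kappa>0$. If~$f$ and~$f'$ are supported in sufficiently small neighborhoods of~$x$ and~$x'$, then~$k_{f,f'}$ vanishes for~$y>\tau(x'-x)+\kappa$. On the other hand, it cannot vanish on~$y>\tau(x'-x)-\kappa$ for all such~$f,f'$. Otherwise, the solution with data~$(0,\delta_{(x,0)})$ would vanish near the point~$(t',x',\tau(x'-x))$, although it is singular along every null geodesic through~$(t,x,0)$ by propagation of singularities~\cite{DH}.

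We now choose~$x \in U$ and~$x' \in U'$ with~$|x'-x|<r(t,t')$ and set~$x_i = x+ie$, $x'_j = x'+je$ for a small vector~$e \neq 0$. Strict concavity yields
\[ \sum_{i=1}^n \tau\big(x'_{\pi(i)} - x_i\big) < n\, \tau(x'-x) \qquad \text{for every permutation~$\pi \neq \mathrm{id}$} \:. \]
Finitely many non-zero bilinear maps can be made non-zero simultaneously. We can therefore choose~$f_i$ and~$f'_j$ such that~$\max \supp k_{f_i,f'_j}$ is within~$\kappa$ of~$\tau(x'_j-x_i)$ for all~$i,j$. By Titchmarsh's theorem~\cite[Theorem~4.3.3]{hormander}, the maxima of supports add under convolution. For small~$\kappa$, the diagonal term in the convolution determinant of~$(k_{f_i,f'_j})$ thus extends beyond all other terms. Hence this determinant is non-zero, and so is its Fourier transform.
\end{proof}

From now on, $m$ is as in this lemma. In Minkowski space, a dilation shows that the lemma holds for any given~$m>0$ if~$\Q$ is replaced by a suitable multiple of~$\Q$. This replacement affects nothing else, so that no mass is excluded in this case.

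\subsection{Complexes of Causal Paths}
An \emph{exact $n$-fold complex} consists of vector spaces~$C_{\mathbf{p}}$, $\mathbf{p} \in \N_0^n$, and commuting differentials~$\partial_1, \ldots, \partial_n$, where~$\partial_k$ lowers~$p_k$ by one, such that the complex is exact in each direction. This includes surjectivity onto the spaces with~$p_k=0$. We write~$\mathbf{1}=(1,\ldots,1)$, $\mathbf{2}=(2,\ldots,2)$ and
\[ \partial := \partial_1 \cdots \partial_n \,:\, C_{\mathbf{2}} \to C_{\mathbf{1}} \:. \]
A \emph{cycle} is an element of~$C_{\mathbf{1}}$ annihilated by every~$\partial_k$. For~$n=0$, the map~$\partial$ is the identity.

\begin{Lemma} \label{lemmacomplex}
In an exact $n$-fold complex, the cycles are the image of~$\partial$. Moreover, let~$c_1, \ldots, c_n$ be given, where~$c_k$ has degree zero in the $k$-th and degree one in all other directions. If~$\partial_j c_k = \partial_k c_j$ for all~$j \neq k$, there is~$c \in C_{\mathbf{1}}$ with~$\partial_k c = c_k$ for all~$k$.
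\end{Lemma}
\begin{proof}
We use induction on~$n$. The kernel~$C'$ of the surjection~$\partial_1 : C_{1,\bullet} \to C_{0,\bullet}$ is an exact $(n-1)$-fold complex by the long exact homology sequence. A cycle lies in~$C'$ and therefore equals~$\partial_2 \cdots \partial_n c'$ with~$c' \in C'$. By exactness, $c'$ is in the image of~$\partial_1$. For the second claim, subtracting a preimage of~$c_1$ reduces to the case~$c_1=0$. Then~$c_2, \ldots, c_n \in C'$, and the induction hypothesis applies.
\end{proof}

A \emph{cut} is a pair~$\lambda=(t,\delta) \in \Q \times \Q^+$. It stands for the covering of space at time~$t$ by the cubes~$O^\delta_z := \delta\, (z+(-1,1)^3)$, $z \in \Z^3$. An \emph{itinerary}~$\gamma$ consists of a \emph{root}, which is a label carrying a window~$(t_0,U_0)$, followed by cuts~$(t_k,\delta_k)$, $k=1,\ldots,n$, where~$n \geq 0$. The times need not be ordered. Deleting the $k$-th cut gives the itinerary~$\gamma \setminus k$.

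Let~$\bs=(s_1,\ldots,s_n)$ be a tuple of finite, possibly empty subsets of~$\Z^3$. A \emph{path through}~$\bs$ is a tuple~$(x_0,\ldots,x_n)$ with
\begin{equation} \label{path}
x_0 \in U_0 \:, \qquad |x_k-x_{k-1}| \leq r(t_{k-1},t_k) \:, \qquad x_k \in O^{\delta_k}_z \quad \text{for all~$z \in s_k$} \:.
\end{equation}
The endpoints~$x_n$ of these paths form a window~$A_\gamma(\bs)$ at time~$t_n$. It grows if a set~$s_k$ shrinks, and it is empty for all but finitely many~$\bs$. We give~$\bs$ the degree~$(|s_1|,\ldots,|s_n|)$. Ordering~$\Z^3$, we let~$\partial_k$ be the augmented simplicial boundary in the entry~$s_k$. This defines the following complexes:
\begin{itemize}[leftmargin=2em]
\item $C(\gamma)$ is the direct sum of the spaces~$Z(A_\gamma(\bs))$.
\item $C(\gamma,\gamma')$ is the real span of the pairs~$(\bs,\bs')$ for which~$A_\gamma(\bs)$ and~$A_{\gamma'}(\bs')$ are related.
\item $C(\gamma,A)$ is the special case that~$\gamma'$ is a root with window~$A$.
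\end{itemize}
An element of degree~$\mathbf{1}$ is a function of~$\bz=(z_1,\ldots,z_n)$, and~$\partial_k$ acts on it by summing over~$z_k$.

\begin{Lemma} \label{lemmaexact}
These complexes are exact.
\end{Lemma}
\begin{proof}
In~$C(\gamma,\gamma')$, we fix all entries except~$s_k$. The pairs of paths with causally related endpoints which satisfy the remaining constraints form a convex set. Let~$X$ be its projection to the variable~$x_k$. A set~$s_k$ occurs precisely if its cubes have a common point in~$X$. Thus the complex in direction~$k$ is zero if~$X$ is empty. Otherwise it is the augmented chain complex of the nerve of a finite covering of the convex set~$X$ by relatively open convex sets. By the nerve theorem it is exact. The same argument applies to the real complex~$C(\gamma,x)$ spanned by those~$\bs$ through which there is a path ending at a given point~$x$.

We reduce~$C(\gamma)$ to this case, omitting the time~$t_n$. For~$x$ in the union of the sets~$A_\gamma(\bs)$, let~$U_x$ be the intersection of those containing~$x$. There are finitely many distinct sets~$U_x$. Let~$U_x^-$ be the union of all~$U_y \subsetneq U_x$, and choose a complement~$Z_x$ of~$Z(U_x^-)$ in~$Z(U_x)$. Then every union~$U$ of sets~$U_x$ satisfies
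\[ Z(U) = \bigoplus\nolimits_{U_x \subset U} Z_x \:. \]
Indeed, let~$U_x \subset U$ be maximal and~$U'$ the union of the other~$U_y \subset U$. Then~$U' \cap U_x = U_x^-$, so that~\eqref{loj} gives~$Z(U) = Z(U') \oplus Z_x$, and the claim follows by induction. Consequently, $C(\gamma)$ is the direct sum of the exact complexes~$Z_x \otimes C(\gamma,x)$.
\end{proof}

\subsection{Construction of the Polarization}
We fix a pure quasi-free state. Its one-particle space~$\h$ is a separable complex Hilbert space which contains~$Z$ as a dense real subspace, with~$\sigma = 2\, \mathrm{Im} \la .,. \ra$. For~$V \subset Z$ we write~$V(A) := V \cap Z(A)$.

\begin{Thm} {\bf (local polarization)} \label{thmpolar}
There are subspaces~$V, W \subset Z$ of countable dimension with the following properties:
\begin{enumerate}[label={\rm(\roman*)}, leftmargin=2.5em]
\item The form~$\sigma$ vanishes on~$V \times V$ and on~$W \times W$.
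\item For every window~$A$, the space~$V(A)+W(A)$ is dense in~$Z(A)$.
\item For every cut~$(t,\delta)$ there are linear maps~$\pi_z : V \to V(t,O^\delta_z)$ with~$\sum_z \pi_z v = v$, such that~$\pi_z v=0$ whenever the Cauchy data of~$v$ at time~$t$ vanish on~$O^\delta_z$. The same holds for~$W$.
\item The space~$V+iV$ is dense in~$\h$.
\end{enumerate}
\end{Thm}
\begin{proof}
We use countably many roots, each with a sign. For every non-empty window~$A$, every~$\phi$ in a countable dense subset of~$Z(A)$ and every~$j \in \N$, we take a pair of roots with opposite signs and window~$A$. For every~$\chi$ in a countable dense subset of~$\h$ and every~$j \in \N$, we take one further positive root, whose window will be chosen when its turn comes. An itinerary has the sign of its root. We enumerate all itineraries such that~$\gamma \setminus k$ always precedes~$\gamma$ and the two roots of a pair are adjacent.

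In this order, we construct elements~$\Phi_\gamma \in C_{\mathbf{1}}(\gamma)$ such that:
\begin{itemize}[leftmargin=2.5em]
\item[(a)] $\partial_k \Phi_\gamma = \Phi_{\gamma \setminus k}$ for all~$k$.
\item[(b)] $\sigma(\Phi_\gamma(\bz), \Phi_{\gamma'}(\bz'))=0$ whenever~$\gamma$ and~$\gamma'$ have the same sign.
\item[(c)] For every window~$A$ and every cycle~$c \in C_{\mathbf{1}}(\gamma,A)$ there is~$h \in Z(A)$ with $\sigma(h,\Phi_\gamma)=c$ and~$\sigma(h,\Phi_{\gamma'})=0$ for all~$\gamma'$ preceding~$\gamma$.
\end{itemize}
On every finite initial segment of the enumeration, these properties imply:
\begin{itemize}[leftmargin=2.5em]
\item[(d)] If~$c_\gamma \in C_{\mathbf{1}}(\gamma,A)$ satisfy~$\partial_k c_\gamma = c_{\gamma \setminus k}$, there is~$h \in Z(A)$ with~$\sigma(h,\Phi_\gamma)=c_\gamma$ for all~$\gamma$ in the segment.
\end{itemize}
Indeed, if~$h$ works for the predecessors of~$\gamma$, then~$c_\gamma - \sigma(h,\Phi_\gamma)$ is a cycle, and~(c) provides the required correction of~$h$. We now carry out the induction step for~$\gamma$.

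\emph{Step 1: Orthogonality to the predecessors.} We first find~$\Phi \in C_{\mathbf{1}}(\gamma)$ which satisfies~(a), as well as~(b) for all preceding~$\gamma'$.

Suppose that~$\gamma$ has at least one cut. By the triangle inequality for~$r$ (or by~\eqref{speed} for the last cut), $\Phi_{\gamma \setminus k}$ is an element of~$C(\gamma)$ with~$s_k=\varnothing$. These elements are compatible by the induction hypothesis. Lemmas~\ref{lemmacomplex} and~\ref{lemmaexact} thus give~$\Phi$ with property~(a). Next, we go through the preceding~$\gamma'$ of the same sign in their order. When~$\gamma'$ is reached, $\sigma(\Phi,\Phi_{\gamma'})$ is a cycle in~$C(\gamma,\gamma')$, because~$\Phi_{\gamma \setminus k}$ is orthogonal to~$\Phi_{\gamma'}$ and~$\Phi$ is already orthogonal to~$\Phi_{\gamma' \setminus k}$. Hence it equals~$\partial c$ for some~$c(\be,\be')$ of degree~$\mathbf{2}$. For each~$\be$, we apply~(c) for~$\gamma'$ to the window~$A_\gamma(\be)$ and the cycle~$\partial\, c(\be,.)$. This gives~$h \in C_{\mathbf{2}}(\gamma)$ with~$\sigma(\partial h, \Phi_{\gamma'}) = \partial c$. Replacing~$\Phi$ by~$\Phi - \partial h$ makes it orthogonal to~$\Phi_{\gamma'}$, and preserves~(a) and the orthogonality already achieved.

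Suppose that~$\gamma$ is the first root of the pair belonging to~$(A,\phi,j)$. By~(d) there is~$\phi_+ \in Z(A)$ which is orthogonal to all preceding positive elements and has the same symplectic products as~$\phi$ with all preceding negative elements. We take~$\Phi=\phi_+$ for the positive root and~$\Phi=\phi-\phi_+$ for the negative root of the pair.

Finally, suppose that~$\gamma$ is the root belonging to~$(\chi,j)$. Let~$E_+$ be the finite-dimensional span of the preceding positive elements. The component of~$\chi$ in the Hilbert space complement of~$E_++iE_+$ is symplectically orthogonal to~$E_+$. Since this amounts to finitely many continuous linear conditions, it can be approximated within~$1/j$ by some~$\Phi \in Z \cap E_+^\sigma$. We give the root a window~$A$ with~$\Phi \in Z(A)$.

\emph{Step 2: A generic correction.} By Step~1, $\sigma(\Phi,\Phi)$ is a cycle in~$C(\gamma,\gamma)$. We write it as~$\partial c$, where~$c$ may be chosen antisymmetric. Let~$\be_1, \be_2, \ldots$ be the finitely many tuples of degree~$\mathbf{2}$ for which~$A_l := A_\gamma(\be_l)$ is non-empty. Let~$E$ be the span of the values of~$\Phi$ and of all preceding~$\Phi_{\gamma'}$ of either sign. We successively choose~$h_l \in Z(A_l)$ such that
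\begin{gather}
\sigma(h_l,E)=0 \:, \qquad \sigma(h_l,h_i) = -c(\be_l,\be_i) \quad \text{for~$i<l$} \:, \label{lincond} \\
h_l \notin Z(A)^\sigma + E + \mathrm{span}(h_1,\ldots,h_{l-1}) \qquad \text{for all~$A$ related to~$A_l$} \:. \label{generic}
\end{gather}
Condition~\eqref{generic} has the following consequence for the elements chosen so far:
\begin{itemize}[leftmargin=2.5em]
\item[($*$)] For every window~$A$, the functionals~$\sigma(.,h_i)$ with~$A_i$ related to~$A$ are linearly independent on~$Z(A) \cap E^\sigma$.
\end{itemize}
Applying this to~$A=A_l$ shows that~\eqref{lincond} is solvable, because for unrelated windows both sides vanish. The solutions form a closed affine subspace of~$Z(A_l)$ of finite codimension. By Lemma~\ref{lemmarank}, each window~$A$ in~\eqref{generic} excludes a closed subspace of infinite codimension. There are countably many windows, so that~$h_l$ exists by Baire's theorem.

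We set~$\Phi_\gamma := \Phi + \partial h$ with~$h(\be_l)=h_l$. Then~(a) holds, and~(b) follows from~\eqref{lincond}; in particular, $\sigma(\Phi_\gamma,\Phi_\gamma) = \partial c - \partial c=0$. To prove~(c), we write the given cycle as~$\partial c'$ with~$c' \in C_{\mathbf{2}}(\gamma,A)$. By~($*$) there is~$h' \in Z(A) \cap E^\sigma$ with~$\sigma(h',h_l)=c'(\be_l)$ for all~$l$. This is the required element, and the induction step is complete.

\emph{Step 3: The subspaces.} Let~$V$ and~$W$ be the spans of the values of the positive and the negative~$\Phi_\gamma$, respectively. Then~(i) follows from~(b). For a root, the conditions~\eqref{lincond} are homogeneous, so that the correction in Step~2 can be taken smaller than~$1/j$, both in a metric of~$Z(A)$ and in~$\h$. This gives~(ii) and~(iv).

For~(iii), let~$\lambda=(t,\delta)$ and~$A=(t,O^\delta_z)$. Denoting by~$\gamma\lambda$ the itinerary with the cut~$\lambda$ appended, we want to define
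\[ \pi_z\, \Phi_\gamma(\bz) := \Phi_{\gamma\lambda}(\bz,z) \;\in\; Z(A) \:. \]
Let~$v = \sum b_{\gamma,\bz}\, \Phi_\gamma(\bz)$ be a finite sum whose Cauchy data vanish on~$A$, and let~$\phi \in Z$. The functions~$c_\gamma(\bz) := \sigma(\phi, \Phi_{\gamma\lambda}(\bz,z))$ vanish unless~$A_\gamma(\bz)$ is related to~$A$. By~(a), they satisfy the hypothesis of~(d). Hence, for some~$h \in Z(A)$,
\[ \sigma\Big(\phi, \sum b_{\gamma,\bz}\, \Phi_{\gamma\lambda}(\bz,z) \Big) = \sigma(h,v) = 0 \:. \]
Since~$\phi$ is arbitrary, the sum on the left vanishes. This shows that~$\pi_z$ is well-defined (take~$v=0$) and has the asserted locality. The identity~$\sum_z \pi_z=1$ follows from~(a).
\end{proof}

By~(i) and~(ii), the sum~$V+W$ is direct, and~$\sigma$ pairs~$V$ and~$W$ non-degenerately. We note a consequence for the quantum field.

\begin{Cor} {\bf (local beables)}
The Weyl operators of the elements of~$V$ generate a maximal abelian von Neumann algebra on Fock space. For every cut~$(t,\delta)$, the Weyl operator of~$v \in V$ is a finite product of Weyl operators of elements of~$V$, each localized at time~$t$ in a cube~$O^\delta_z$ which meets the support of~$v$.
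\end{Cor}
\begin{proof}
The algebra is abelian by~(i). By~(iv) the vacuum is cyclic for it, which implies maximality. The second statement is~(iii).
\end{proof}

\section{The Minimizer and its Classical Dynamics} \label{secclassical}
We fix a small~$\delta \in \Q^+$. The letter~$C$ denotes a numerical constant, independent of~$\delta$ and of time, which will be enlarged finitely often. In the end we choose~$\delta$ such that~$C\delta < \eps/8$.

\subsection{Local Darboux Bases}
Let~$I := \Z^3 \times \N$, and let~$z(i)$ be the first component of~$i \in I$. A solution is \emph{located at}~$(t,z)$ if its Cauchy data at time~$t$ are supported within distance~$C\delta$ of~$\delta z$. A matrix indexed by~$I$ is \emph{banded} if each row and each column has finitely many non-zero entries, and if the entries vanish for~$|z(i)-z(j)|>C$.

\begin{Prp} \label{prpdarboux}
For every~$t \in \Q$ there are algebraic bases~$(q_i)_{i \in I}$ of~$V$ and~$(p_i)_{i \in I}$ of~$W$ with~$\sigma(q_i,p_j)=\delta_{ij}$, such that~$q_i$ and~$p_i$ are located at~$(t,z(i))$.
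\end{Prp}
\begin{proof}
For~$q \in V$ and~$p \in W$, let~$q \otimes p$ be the operator~$v \mapsto \sigma(v,p)\, q$ on~$V$. A star denotes the transpose on~$W$. We call a finite sum of such operators \emph{short} if in each term, $q$ and~$p$ are located at the same point. A product of two short operators is short, with a larger constant~$C$.

Let~$F \subset V$ be finite-dimensional. By Theorem~\ref{thmpolar}~(i) and~(ii), an element of~$F$ which is orthogonal to~$W(t,O^\delta_z)$ has vanishing data on~$O^\delta_z$. It is therefore annihilated by~$\pi_z$. Hence~$\pi_z|_F$ is the restriction of a short operator. Summing over~$z$, we get a short operator~$T'$ which is the identity on~$F$. Likewise, for a finite-dimensional~$F' \subset W$ there is a short~$T''$ whose transpose is the identity on~$F'$. The short operator~$T$ defined by~$1-T = (1-T'')(1-T')$ has both properties.

We fix sequences~$(v^n)$ and~$(w^n)$ spanning~$V$ and~$W$ and set~$T_0=T_1=0$. Inductively, we choose a short operator~$T_{n+1}$ which is the identity on~$v^1, \ldots, v^n$ and on the images of~$T_1, \ldots, T_n$, and whose transpose has the analogous properties. The constant~$C$ does not depend on~$n$. Since~$T_l T_n = T_n T_l = T_n$ for~$l>n$,
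\[ T_{n+1}-T_n = (1-T_{n-1})\, (T_{n+1}-T_n)\, (1-T_{n-1}) \:. \]
Expanding the middle factor gives terms of the form~$(1-T_{n-1})q \otimes (1-T_{n-1}^*)p$. Collecting them for all~$n$ and adding zeros, we obtain a \emph{frame}. By this we mean a family~$(q_i,p_i)_{i \in I}$ located at~$(t,z(i))$ such that~$\sum_i q_i \otimes p_i = 1$ and, for every~$v \in V$ and~$w \in W$, only finitely many of the numbers~$\sigma(v,p_i)$ and~$\sigma(q_i,w)$ are non-zero. The Gram matrix~$P_{ij} = \sigma(q_j,p_i)$ of a frame is a banded idempotent.

By Theorem~\ref{thmpolar}~(i) and~(ii), the pairing of~$V(t,O^\delta_z)$ with~$W(t,O^\delta_z)$ has infinite rank. Enumerating~$I$, we can thus choose a biorthogonal system~$(q^0_i,p^0_i)$ supported in the cubes~$O^\delta_{z(i)}$ whose $n$-th pair is orthogonal to~$v^1, w^1, \ldots, v^n, w^n$. Then~$\Pi := \sum_i q^0_i \otimes p^0_i$ is a well-defined projection with a transpose. The pairs~$((1-\Pi)q_i, (1-\Pi^*)p_i)$ together with the pairs~$(q^0_i,p^0_i)$ form a new frame, whose Gram matrix has the form~$P = P' \oplus 1$.

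We write~$P_1 \sim P_2$ for idempotents if~$P_1=XX'$ and~$P_2=X'X$ with banded matrices~$X,X'$. Using that~$P' \oplus (1-P') \sim 1$ and relabeling the indices at each lattice point, we get
\[ 1 \;\sim\; 1^{\oplus \infty} \;\sim\; (P')^{\oplus \infty} \oplus (1-P')^{\oplus \infty} \:. \]
Adding a summand~$P'$ does not change the right side. Hence~$P \sim 1$, say~$XX'=P$ and~$X'X=1$. In terms of the new frame, the vectors~$\tilde q_j = \sum_i X_{ij}\, q_i$ and~$\tilde p_j = \sum_i X'_{ji}\, p_i$ have the Gram matrix~$X'PX=1$ and satisfy~$\sum_j \tilde q_j \otimes \tilde p_j=1$. They are the desired bases.
\end{proof}

\subsection{A Positive Action for the Klein-Gordon Dynamics}
Let~$q_{n,i}$ and~$p_{n,i}$ be these bases at the time~$n\delta$; we call them the $n$-th bases. By~\eqref{speed}, the transition matrices between consecutive bases are banded. We identify a linear map~$H : W \to V$ with the bilinear form~$\sigma(Hw,w')$ and set~$n(k) := \lfloor k/16 \rfloor$.

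\begin{Lemma} \label{lemmaH}
There are symmetric maps~$H_k : W \to V$, $k \in \Z$, such that $\Gamma_k := H_{k+1}-H_k$ is positive definite and bijective, and such that~$H_k$, $\Gamma_k$ and~$\Gamma_k^{-1}$ are banded in the $n(k)$-th bases, uniformly in~$k$.
\end{Lemma}
\begin{proof}
Let~$X$ be a symmetric banded matrix. We claim that, for some diagonal matrix~$Y$, the difference~$Y-X$ is a sum of sixteen positive definite matrices, each block diagonal with finite blocks of uniformly bounded spatial diameter.

We exhaust~$I$ by finite sets~$I_1 \subset I_2 \subset \cdots$ such that~$i \in I_l$ and~$X_{ij} \neq 0$ imply~$j \in I_{l+1}$. We place~$i$ at the point~$(z(i), \min\{l \,|\, i \in I_l\}) \in \Z^4$. Non-zero entries then connect points whose coordinates differ by at most an integer~$b$ determined by the band width. Consider the sixteen tilings of~$\Z^4$ by cubes of side~$2b$, shifted by the vectors in~$\{0,b\}^4$. Any two such points lie in a common cube of one of the tilings. Thus~$X = X_1 + \cdots + X_{16}$ with symmetric block diagonal summands having finite blocks. We choose diagonal matrices~$Y_l$ such that~$Y_l-X_l$ is positive definite on each block. Their sum~$Y$ proves the claim.

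Set~$H_0=0$. Suppose that~$H_{16n}$ with~$n \geq 0$ is diagonal in the $n$-th bases. We apply the claim to its matrix~$X$ in the $(n+1)$-th bases, define~$H_{16n+16}$ by~$Y$, and take the sixteen summands as~$\Gamma_{16n}, \ldots, \Gamma_{16n+15}$. For~$n \leq 0$, we apply the claim to the matrix of~$-H_{16n}$ in the $(n-1)$-th bases and define~$H_{16n-16}$ by~$-Y$. As every step starts from a diagonal matrix, the band widths do not grow.
\end{proof}

For a sequence~$\bv=(v_k)_{k \in \Z}$ in~$V$ we define
\begin{equation} \label{Qdef}
w_k := \Gamma_k^{-1}(v_{k+1}-v_k) \:, \quad (Q\bv)_k := w_{k-1}-w_k \:, \quad \phi_k(\bv) := v_k - H_k w_k - w_k \:.
\end{equation}
Then~$\phi_k(\bv) \in V \oplus W$, and a direct computation gives
\begin{equation} \label{phidiff}
\phi_k(\bv) - \phi_{k-1}(\bv) = (H_k+1)\, (Q\bv)_k \:.
\end{equation}
We pair~$\bv$ with finitely supported sequences~$f$ in~$W$ by~$\la \bv,f \ra := \sum_k \sigma(v_k,f_k)$. For finitely supported~$\bv$ and~$\bv'$, summation by parts yields
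\[ \la \bv, Q\bv' \ra = \sum\nolimits_k \sigma(\Gamma_k w_k, w'_k) \:. \]
Hence~$Q$ is symmetric and non-negative. The solutions of~$Q\bv=0$ are the sequences
\[ v_k = v + H_k w \qquad \text{with~$v \in V$, $w \in W$} \:. \]
For them, $\phi(\bv) := \phi_k(\bv) = v-w$ is independent of~$k$. Thus~$\phi$ identifies the solution space with~$V \oplus W$. In particular, a solution which vanishes for two consecutive~$k$ is zero. The retarded and advanced solutions of~$Q\bv=-f$ are
\begin{equation} \label{green}
(S_0^\wedge f)_k = \sum_{j<k} (H_k-H_j) f_j \:, \qquad (S_0^\vee f)_k = \sum_{j>k} (H_j-H_k) f_j \:.
\end{equation}
Their difference~$G_0 f$ is the solution with~$w=\sum_j f_j$ and~$v=-\sum_j H_j f_j$. Using the symmetry of~$H_k$, we obtain
\begin{gather}
\phi(G_0 f) = -\sum\nolimits_j (H_j+1) f_j \:, \label{phiG} \\
\la G_0 f', f \ra = \sigma(v',w) - \sigma(v,w') = \sigma\big( \phi(G_0 f), \phi(G_0 f') \big) \:. \label{Gsymp}
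\end{gather}
Conversely, for any~$k$, a given element~$v-w \in V \oplus W$ equals~$\phi(G_0 f)$ for the sequence with the two entries
\begin{equation} \label{slice}
f_{k+1} = -\Gamma_k^{-1}(v+H_k w) \:, \qquad f_k = w - f_{k+1} \:.
\end{equation}

\subsection{Construction of the Lagrangian}
For~$\alpha=(k,i) \in \Z \times I$, let~$v_\alpha$ and~$f_\alpha$ be the coordinates of~$v_k$ and~$f_k$ in the $n(k)$-th bases, and let~$1_\alpha$ be the sequence in~$V$ with the single coordinate~$v_\alpha=1$. We assign to~$\alpha$ the \emph{box}
\[ (t_k,t_{k+1}) \times \delta\, \big(z(i)+(0,1)^3 \big) \subset M \:, \qquad t_k := k\delta/16 \:. \]
The symmetric matrix~$Q_{\alpha\beta}$ has finitely many non-zero entries in each row, and they connect boxes at distance at most~$C\delta$. For each box, we choose an orthonormal basis~$(e_\alpha)$ of its $L^2$-space consisting of smooth functions compactly supported in the box, indexed by the~$\alpha$ belonging to it. Given numbers~$\mu_\alpha>0$, we associate to~$u \in L^2_{\mathrm{loc}}(M)$ the coordinates
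\[ v_\alpha(u) := \mu_\alpha\, \la e_\alpha, u \ra_{L^2} \:. \]
Let~$\vartheta_k(x^0)$ be a smooth partition of unity supported in~$|x^0-t_k|<\delta$. We define
\begin{gather*}
K_0 u := \sum_{\alpha,\beta} Q_{\alpha\beta}\, v_\beta(u)\, \mu_\alpha e_\alpha \:, \qquad R u := \sum_\alpha v_\alpha(u)\, e_\alpha \:, \\
\Lambda u := \sum_{\alpha,k} v_\alpha(u)\, \vartheta_k\, \phi_k(1_\alpha) \:, \qquad D\phi := a^{3/2} \big( N^{-1} \partial_t \phi,\; a^{-1} \vec{\nabla} \phi,\; m\phi \big) \in \R^5 \:.
\end{gather*}
For each~$\alpha$, only two values of~$k$ contribute to~$\Lambda$. By a diagonal argument, we choose the~$\mu_\alpha$ so small that the series for the kernels of~$K_0$, $R$, $\Lambda$ and~$D\Lambda$ converge uniformly with all derivatives, and that~$\sum_\alpha \mu_\alpha\, \phi_k(1_\alpha)$ converges absolutely in~$C^\infty(M)$ for every~$k$. All four kernels are then smooth, bounded and of range~$C\delta$. The operators~$K_0$ and~$R$ are non-negative, and~$R$ is injective on~$L^2_{\mathrm{loc}}$.

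On functions~$(u,\psi)$ with values in~$\R \times \R^5$, we set
\begin{equation} \label{Kdef}
\Theta(u,\psi) := (u,\, \psi - D\Lambda u) \:, \qquad K := \Theta^*\, (K_0 \oplus R)\, \Theta \:,
\end{equation}
where~$R$ acts componentwise. The operators~$\Theta$ and~$\Theta^*$ are invertible on~$L^2$ and on~$L^2_{\mathrm{loc}}$, with inverses of range~$C\delta$. The operator~$K$ is symmetric and non-negative. It has a smooth bounded kernel~$K(x,y)$ of range less than~$\eps/8$. We let~$\Lambda$ act on pairs through the first component.

Next, we choose an even, log-concave function~$L_0 \in C^\infty_0(\R^4)$ of integral one which is positive precisely for~$|x|<\eps/2$ and has a strictly positive Fourier transform. One can take a Gaussian times the convolution square of a standard mollifier. Writing~$\xi=(u,\psi) \in \mathscr{B}$ and~$\mathbf{n}=(1,0,0,0)$, the Lagrangian is
\begin{equation} \label{Ldef}
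\begin{split}
\L(x,\xi;y,\xi') := {}& \big(1+|\xi|^4\big) \big(1+|\xi'|^4\big)\, L_0\Big( x-y + \tfrac{1}{2} \big(|\psi|^2-|\psi'|^2\big)\, \mathbf{n} \Big) \\
&+ \xi \cdot K(x,y)\, \xi' \:.
\end{split}
\end{equation}
If the ball~$\mathscr{B}$ is small, the argument of~$L_0$ has length at most~$\eps/4$ on the support of~$K$, and there the first summand dominates the second. Thus~$\L$ is smooth, symmetric, non-negative and of range less than~$\eps$.

\begin{proof}[Proof of Theorem~\ref{thmmain}~(i)]
With~$\mathfrak{s}=1$ we have~$\ell(x,\xi)=|\xi|^4$. Hence the first term in~\eqref{Sdiff} equals~$2\int |\xi|^4\, d\tilde\rho \geq 0$. Both summands in~\eqref{Ldef} are bounded, continuous, positive semi-definite kernels, so that the second term is also non-negative. If~\eqref{Sdiff} vanishes, then~$\mu$ is concentrated on~$M$ and~$\int \hat{L}_0\, |\hat\mu|^2=0$. It follows that~$\mu=0$.
\end{proof}

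\subsection{Linearized Fields and Green's Operators}
At~$\xi=\xi'=0$, all first derivatives of~$\L$ in~$\xi$ or~$\xi'$ vanish, and so does the Hessian of~$\ell$. Therefore, \eqref{Delta} gives
\[ \Delta \v = K \v \qquad \text{for transversal jets~$\v$} \:, \]
and the other components decouple. A scalar component~$b$ and a vector field~$v$ tangential to~$M$ satisfy the linearized field equations if and only if~$L_0 * (b-\mathrm{div}\, v)=0$. Since~$\hat{L}_0>0$, the only polynomially bounded solutions of this kind are those with~$b=\mathrm{div}\, v$. They describe reparametrizations of~$M$ and do not change the measure.

\begin{proof}[Proof of Theorem~\ref{thmmain}~(ii)]
Let~$(u,\psi) \in L^2_{\mathrm{loc}}$ be a solution. By~\eqref{Kdef}, $\psi=D\Lambda u$ and~$\sum_\beta Q_{\alpha\beta}\, v_\beta(u)=0$. For each~$k$, consider the series
\[ \phi_k := \sum\nolimits_\alpha v_\alpha(u)\, \phi_k(1_\alpha) \:. \]
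On a compact set, only finitely many boxes contribute, and for each box the coefficients~$\la e_\alpha,u \ra$ are bounded. Hence the series converges in~$C^\infty(M)$ to a Klein-Gordon solution. Its symplectic products with the basis vectors of~$V$ and~$W$ are finite sums, computed from the coordinates~$v_\alpha(u)$ by the banded matrices in~\eqref{Qdef}. Identities between banded matrices hold for arbitrary sequences of coordinates. Thus~\eqref{phidiff} shows that~$\phi_k-\phi_{k-1}$ is orthogonal to the dense space~$V \oplus W$ and therefore zero. Consequently, $\Lambda u = \phi_0$ solves the Klein-Gordon equation.

If~$\Lambda u=0$, pairing~$\phi_k$ with~$V$ shows that the coordinates of~$w_k$ vanish. Pairing with~$W$ then gives~$v_\alpha(u)=0$ for all~$\alpha$. Hence~$u=0$ and~$\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}~(iii)]
Let~$\mathcal{D}$ be the space of functions which in each box are finite linear combinations of the~$e_\alpha$, and~$\mathcal{D}_0$ its compactly supported part. We set~$\Jvary := \Theta^{-1}(\mathcal{D}^6)$. The coordinates~$v_\alpha(u)$ identify the spatially compact~$u \in \mathcal{D}$ with the sequences in~$V$. Moreover, $f \mapsto \sum_\alpha f_\alpha\, \mu_\alpha e_\alpha$ identifies the finitely supported sequences in~$W$ with~$\mathcal{D}_0$. Under these identifications, $K_0$ becomes~$Q$ and the $L^2$-product becomes~$\la \bv,f \ra$.

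A solution which vanishes in the distant past or future is zero by~(ii). Since~$K \Jvary \subset \Theta^*(\mathcal{D}^6)$ and~$R$ is bijective on~$\mathcal{D}_0$, we obtain~$\J_0^* = \Theta^*(\mathcal{D}_0^6)$ and
\begin{equation} \label{Sfull}
S^\wedge = \Theta^{-1} \big( S_0^\wedge \oplus (-R^{-1}) \big)\, (\Theta^*)^{-1} \:,
\end{equation}
and similarly for~$S^\vee$. The density statements follow from the density of~$\mathcal{D}_0$ in~$L^2$.

By~\eqref{green}, the matrix elements of~$S_0^\wedge$ vanish unless~$j<k$, in which case they are
\[ \sigma\big(H_k\, p_{n(k),i},\, p_{n(j),i'}\big) - \sigma\big(H_j\, p_{n(j),i'},\, p_{n(k),i}\big) \:. \]
These are symplectic products of solutions located near the two boxes. They vanish unless the $C\delta$-neighborhoods of the boxes are causally related. All other operators in~\eqref{Sfull} have range~$C\delta$. This proves the support property.
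\end{proof}

\section{The Algebra of Fields} \label{secalgebra}
It remains to compare the resulting quantum theory with that of the Klein-Gordon field.

\subsection{Identification of the Local Algebras}
For~$\w \in \J_0^*$, let~$f$ be the first component of~$(\Theta^*)^{-1}\w$. By~\eqref{Sfull},
\begin{equation} \label{Gfull}
G\w = (G_0 f,\, D\phi) \qquad \text{with} \qquad \phi = \phi(G_0 f) = \Lambda G\w \:.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmmain}~(iv)]
From~\eqref{Sfull} and~\eqref{Gsymp} we get
\begin{equation} \label{Gsigma}
G(\w,\w') = \la G_0 f', f \ra = \sigma(\Lambda G\w, \Lambda G\w') \:.
\end{equation}
By~\eqref{slice}, the image of~$\Lambda G$ is~$V \oplus W$, on which~$\sigma$ is non-degenerate. Hence~$\Lambda G$ induces a symplectic isomorphism from~$\mathcal{E}(M)$ to~$V \oplus W$. Since~$k$ in~\eqref{slice} is arbitrary, every class has a representative in any time strip of width~$\eps$.

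According to~\eqref{phiG}, $\Lambda G\w$ is a finite sum of solutions with Cauchy data supported within distance~$C\delta$ of~$\supp \w$. Each of them is the image under the Klein-Gordon propagator of a test function supported in~$(\supp \w)^\eps$. This gives the commutativity statement and the inclusion~$\mathcal{R}(O) \subset \mathcal{R}_{\mathrm{KG}}(O^\eps)$.

Conversely, a test function in~$O$ is a finite sum of test functions whose supports have diameter at most~$\delta$. The solution generated by such a summand lies in~$Z(A)$ for a window~$A$ at some time~$n\delta$, contained in the $C\delta$-neighborhood of its support. By Theorem~\ref{thmpolar}~(ii), it is a limit of elements of~$V(A)+W(A)$. By~\eqref{slice} with~$k=16n$, these elements are of the form~$\Lambda G\w$ with~$\supp \w \subset O^\eps$. As the two-point function is a distribution, the corresponding Weyl operators converge strongly. Hence~$\mathcal{R}_{\mathrm{KG}}(O) \subset \mathcal{R}(O^\eps)$.
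\end{proof}

\subsection{The Distinguished Quasi-Free States}
We first compute the surface layer integrals. The function~$\beta_t := L_0 * \partial_t \eta_t$ depends only on~$x^0$. It is smooth, non-negative and compactly supported in~$x^0$, with integral one.

\begin{Prp} \label{prposi}
For spatially compact solutions~$\u,\v \in \Jvary$,
\[ \sigma^t(\u,\v) = \sigma(\Lambda\u, \Lambda\v) \:, \qquad (\u,\v)^t = \int_M \beta_t(x^0)\; D\Lambda\u \cdot D\Lambda\v\; d^4x \:. \]
In particular, in Minkowski space, $(\u,\u)^t$ is twice the conserved energy of~$\Lambda\u$.
\end{Prp}
\begin{proof}
We write~$\u=G\w$, which is possible by~\eqref{slice}. Using~$K\u=0$ in~\eqref{symp} gives
\[ \sigma^t(\u,\v) = \big\la K(\eta_t \u), (1-\eta_t)\v \big\ra - \big\la \eta_t \v, K\big((1-\eta_t)\u\big) \big\ra = \la K(\eta_t \u), \v \ra \:. \]
The jet~$\eta_t \u + S^\vee \w = \eta_t S^\wedge \w + (1-\eta_t) S^\vee \w$ has compact support, and~$K\v=0$. The right side therefore equals~$-\la K S^\vee \w, \v \ra = \la \w, \v \ra$. The first claim now follows from~\eqref{Gsigma}.

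For the second claim, by polarization we may take~$\u=\v=(u,\psi)$. The only contribution to~\eqref{sprod} comes from the shift in the argument of~$L_0$. Namely, on~$M \times M$,
\[ \big( \nabla_{1,\u}^2 - \nabla_{2,\u}^2 \big) \L = \big( |\psi(x)|^2 + |\psi(y)|^2 \big)\, (\partial_0 L_0)(x-y) \:. \]
Interchanging~$x$ and~$y$ in the second term and using that~$\partial_0 L_0$ is odd, we obtain
\[ (\u,\u)^t = \iint |\psi(x)|^2\, \big( \eta_t(x)-\eta_t(y) \big)\, (\partial_0 L_0)(x-y)\, d^4y\, d^4x = \int \beta_t\, |\psi|^2\, d^4x \:. \]
For a solution, $\psi=D\Lambda\u$.
\end{proof}

We recall the results of Olbermann~\cite[Theorem~3.1, eq.~(54) and Section~4]{olbermann}. Let~$s$ be proper time and~$\zeta \neq 0$ a real test function of~$s$. Set~$\Omega_{\vec{k}}^2 = m^2+|\vec{k}|^2/a^2$. For every~$\vec{k} \in \R^3$ there is a solution~$\chi_{\vec{k}}(s)\, e^{i\vec{k}\vec{x}}$ of the Klein-Gordon equation with normalized Wronskian, unique up to a phase, such that
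\begin{equation} \label{sle}
\int \zeta^2\, \big( \dot\chi_{\vec{k}}^2 + \Omega_{\vec{k}}^2\, \chi_{\vec{k}}^2 \big)\, ds = 0 \:.
\end{equation}
The pure quasi-free state with these modes is the \emph{state of low energy} for~$\zeta$. It is a Hadamard state.

\begin{proof}[Proof of Theorem~\ref{thmmain}~(v)]
We set~$\zeta := (\beta_t\, a^3/N)^{1/2}$ and first check that~$\zeta$ is smooth. Being a convolution of log-concave functions, $\beta_t$ is log-concave. Hence it is positive on an open interval, zero outside, and monotone near the endpoints. The Landau-Kolmogorov inequality on half-lines shows that near the endpoints, every derivative of~$\beta_t$ is bounded by a multiple of~$\beta_t^\kappa$, for each~$\kappa<1$. Therefore, all derivatives of~$\sqrt{\beta_t}$ tend to zero there.

By Proposition~\ref{prposi} and the density of~$V \oplus W$, the completion with respect to~$(.,.)^t$ is the space of Klein-Gordon solutions of finite energy. At each time, we have $|\sigma(\phi,\phi')| \leq m^{-1} \|D\phi\|_{L^2} \|D\phi'\|_{L^2}$. Thus~$\mathscr{T}$ is bounded, and it is injective because~$\sigma$ is non-degenerate. Hence~$\omega^t$ exists.

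After complexifying and taking the spatial Fourier transform, both forms decompose into forms on the two-dimensional spaces of mode functions. The squared norm of a mode~$\chi$ is~$\int \zeta^2\, (|\dot\chi|^2 + \Omega_{\vec{k}}^2\, |\chi|^2)\, ds$. Thus~\eqref{sle} says that~$\chi_{\vec{k}}$ and~$\overline{\chi_{\vec{k}}}$ are orthogonal for the scalar product. They are also orthogonal for the Hermitian form~$i\sigma$, which has opposite signs on them. Consequently, they are eigenvectors of~$\mathscr{T}$ and span the two eigenspaces of~$J$. Since~$\sigma(.,J.)$ is positive, $J$ is the complex structure of the state of low energy for~$\zeta$. Therefore, \eqref{state} is the two-point function of this state. In Minkowski space, the plane waves satisfy~\eqref{sle} for every~$\zeta$, so that we obtain the vacuum.
\end{proof}

We close with two comments on the method. First, the construction makes essential use of the infinitely many degrees of freedom in every window (Lemma~\ref{lemmarank}). It therefore does not apply to lattice regularizations. The Lagrangian is nevertheless smooth, because these degrees of freedom enter with the rapidly decreasing weights~$\mu_\alpha$. Second, the special geometry enters Section~\ref{secpolar} mainly through the convexity of the sets of paths~\eqref{path}. In a general globally hyperbolic spacetime, the complexes of Lemma~\ref{lemmaexact} can have homology. Whether Theorem~\ref{thmmain} extends to all such spacetimes, and to massless fields, remains open.

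\end{document}
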